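# A short proof of classicality for generic potentially crystalline representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classicality theorem of Breuil and Ding for $p$-adic automorphic forms on definite unitary groups. We show that the de Rham locus in the support of the patched finite slope forms of weight $w\cdot\lambda$ has codimension $\ell(w)$. This prevents cancellation in the Euler characteristic that computes the classical forms. The smoothness assumption away from $p$ in the original statement is not needed.

## 1. Introduction

Fix a prime $p$ and an integer $n\ge2$. A $p$-adic automorphic eigensystem is expected to be classical whenever its Galois representation is de Rham with distinct Hodge–Tate weights. In [BD], Breuil and Ding prove this for a class of eigensystems that need not be trianguline at $p$. This note gives a shorter proof of their theorem.

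We begin with the global setting. Let $F$ be a CM field in which every place $v\mid p$ of the maximal totally real subfield $F^+$ splits. For each such $v$ we choose a place of $F$ above it, also written $v$. Let $G/F^+$ be a unitary group, compact at infinity, with $G_F\cong\mathrm{GL}_n$. Let $U^p=\prod U_v$ be a tame level. Let $S$ be a finite set of places, containing those above $p$, outside which $U_v$ is hyperspecial.

For a large finite extension $E/\mathbb Q_p$, let $\widehat S(U^p,E)$ be the space of continuous functions $G(F^+)\backslash G(\mathbb A_{F^+}^\infty)/U^p\to E$. It is a representation of $G_p=\prod_{v\mid p}\mathrm{GL}_n(F_v)$. A continuous $\rho:\mathrm{Gal}_F\to\mathrm{GL}_n(E)$, unramified outside $S$, defines a maximal ideal $\mathfrak m_\rho$ of the Hecke algebra at the split places outside $S$. Put $\Pi_\rho=\widehat S(U^p,E)[\mathfrak m_\rho]$. We impose the Taylor–Wiles conditions.

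**Hypothesis 1.1.** The prime $p$ is odd, $F/F^+$ is unramified, and $\zeta_p\notin F$. The group $G$ is quasi-split at every finite place, and $U_v$ is hyperspecial for $v$ inert in $F$. The reduction $\bar\rho$ is absolutely irreducible, with adequate image on $\mathrm{Gal}_{F(\zeta_p)}$.

A potentially crystalline representation is *generic* if its Weil–Deligne representation is a sum of absolutely irreducible $\mathrm r_i$ with $\mathrm r_i\not\cong\mathrm r_j$ and $\mathrm r_i\not\cong\mathrm r_j(1)$ for $i\ne j$.

**Theorem 1.2** (cf. §5). *Assume Hypothesis 1.1, and suppose that:*

1. *each $\rho_v$, $v\mid p$, is generic potentially crystalline with distinct Hodge–Tate weights;*
2. *for some standard parabolic $P=LN$ of $G_p$, Emerton's Jacquet module $J_P(\Pi_\rho^{\rm an})$ contains a non-zero vector that is locally algebraic for the derived group of $L$.*

*Then $\Pi_\rho^{\rm lalg}\neq0$, so $\rho$ comes from a classical automorphic representation of $G$.*

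This is [BD, Thm. 1.2] in its general form [BD, Thm. 7.2.9]. There one also assumes that $\rho$ is a smooth point of the local deformation spaces at the places of $S$ prime to $p$. The Borel case is due to Breuil, Hellmann and Schraen [BHS2, BHS3]. We do not treat the companion constituents of [BD, Thm. 1.3].

We now describe the proof. Let $\lambda$ be the dominant weight attached to $\rho$, and let $R$ be the completion at $\rho$ of the patched deformation ring. Let $W^P$ be the set of shortest representatives of $W_L\backslash W$. For $w\in W^P$, finite slope forms of weight $w\cdot\lambda$ give an $R$-module $\mathcal M_w$, finite free over a power series ring in $d$ variables. Classical forms give another one, $\mathcal M^{\rm cl}$. Assumption (2) implies that some $\mathcal M_w$ is non-zero, and the Poincaré lemma gives
$$[\mathcal M^{\rm cl}]=\sum_{w\in W^P}(-1)^{\ell(w)}[\mathcal M_w].\tag{1.1}$$

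**Theorem 1.3** (cf. §§4.3 and 5). *If $\mathcal M_w\ne0$, the de Rham locus in its support has dimension $d-\ell(w)$.*

Take $w$ of minimal length with $\mathcal M_w\neq0$, and localize (1.1) at a de Rham prime of dimension $d-\ell(w)$ in its support. Only terms of length $\ell(w)$ survive. They all have the same sign, so $\mathcal M^{\rm cl}\ne0$.

In [BD] one constructs paraboline varieties, proves a local model theorem for them, and identifies components of patched eigenvarieties with their components. One then argues by induction on the Bruhat order, using Orlik–Strauch representations and an exact functor on category $\mathcal O$. The later papers [He, HHS] work in the same framework. None of these steps occurs here, and no result of [BD] is used. The local model theorem is replaced by a bound on the dimension of one fibre, which involves only de Rham deformations.

Several ideas come from earlier work.

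- The Banach modules of §3.1 follow [Buz, Loe].
- Formula (1.1) is the Euler characteristic of the locally analytic BGG resolution [Jon, Urb, BW]. The use of de Rham complexes for classicality goes back to [Col].
- The use of two flags and Fontaine's operator is from [BHS3].
- The cones of §4.1 occur in [BD, §5.4]. Lemma 4.1.1 is a variant, proved differently, of [BD, Thm. 5.3.1], which was inspired by [LLLM].
- The appendix is a version without blow-ups of the interpolation theorems in [KPX, §6.3], [BD, §A.1] and [Hua].

## 2. Preliminaries

### 2.1. Notation

We enlarge $E$ whenever convenient. The cyclotomic character has weight $1$, uniformizers correspond to geometric Frobenius elements, and $\mathrm{val}(p)=1$.

Let $\mathbf G=\prod_\tau\mathrm{GL}_{n/E}$, where $\tau$ runs over the embeddings $F_v\hookrightarrow E$ for all $v\mid p$, and let $\mathfrak g$ be its Lie algebra. Let $\mathbf P=\mathbf{LN}$ correspond to $P=LN$, and let $\mathbf B^-$ be the lower triangular Borel subgroup. We write $V(\mu)$ and $V_L(\mu)$ for the irreducible representations of $\mathbf G$ and $\mathbf L$ of highest weight $\mu$. Put $\mathbf h(\mu)=(\mu_{\tau,j}-j+1)_{\tau,j}$, so that $\mathbf h(w\cdot\mu)=w(\mathbf h(\mu))$. Let $\lambda$ be the dominant weight for which $\mathbf h=\mathbf h(\lambda)$ lists the Hodge–Tate weights of the $\rho_v$.

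Define $\xi$ by $\xi_{\tau,j}=-i$ when $j$ lies in the $i$-th block of $L$ at the place of $\tau$. We regard $\xi$ as a weight, as a character $L\to\mathbb Q_p^\times$, and as a diagonal element of $\mathfrak g$. Its stabilizer in $W$ is $W_L$. The central element $a_0=\mathrm{diag}(p^{\xi_j})$ of $L$ strictly contracts $N$, and $\mathrm{val}\,\mu(a_0)=\langle\mu,\xi\rangle$ for the standard inner product.

A character of $L$ is written $\psi=\prod\psi_{v,i}\circ\det$. For a supercuspidal representation $\pi$ of $L$, let $i(\pi)$ be the normalized induction of $\pi\delta_P^{-1/2}$ to $G_p$. Let $\mathrm r_{v,i}(\pi)$ be the Langlands parameter of the $(v,i)$-factor of $\pi\delta_P^{-1/2}|\det|^{(1-n)/2}$.

### 2.2. Facts from $p$-adic Hodge theory

Let $\mathcal R_A$ be the Robba ring of $F_v$ with coefficients in $A$. We use three groups of facts.

**(H1)** [Ber]. A Weil–Deligne representation $\mathrm r$ defines a de Rham $(\varphi,\Gamma)$-module $\Delta(\mathrm r)$ with all weights zero. The functor $\mathrm r\mapsto\Delta(\mathrm r)[1/t]$ is exact and fully faithful, with image stable under subobjects. If $D$ is de Rham, with Weil–Deligne representation $\mathrm r$ and weights in $[-b,b]$, then $t^b\Delta(\mathrm r)\subset D\subset t^{-b}\Delta(\mathrm r)$. If $\mathcal R_E(\delta)$ embeds in an étale module, then $\mathrm{val}\,\delta(p)\ge0$.

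**(H2)** [Fon], [BHS3, §§3.1–3.3, 3.7]. Let $\rho_B$ be a deformation of $\rho_v$ to an Artinian local $E$-algebra $B$. Fontaine's module $D_{\rm pdR}(\rho_B)$ is free of rank $n$ over $F_v\otimes B$. It carries a complete Hodge flag $\mathcal H$ and an endomorphism $\nu$ preserving $\mathcal H$, all compatible with base change. Moreover:

- $\rho_B$ is de Rham if and only if $\nu=0$.
- The Sen weights of $\rho_B$ are $h_{\tau,j}+\nu_{\tau,j}$, where $\nu$ acts by $\nu_{\tau,j}$ on the graded line of $\mathcal H$ belonging to $h_{\tau,j}$.
- The pair $(D_{\rm pdR},\nu)$ depends only on $D_{\rm rig}(\rho_B)[1/t]$, through a functor that is exact on successive extensions of de Rham modules.
- If $\delta$ is smooth modulo $\mathfrak m_B$, this functor takes $\Delta(\mathrm r)\otimes\mathcal R_B(\delta)[1/t]$ to a free module on which $\nu$ is the weight of $\delta$.

By passage to the limit, we also use $(D_{\rm pdR},\mathcal H,\nu)$ over complete local rings.

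**(H3)** [KPX, Thms. 4.4.3 and 4.4.5, Def. 6.2.11]. The cohomology of a $(\varphi,\Gamma)$-module over an affinoid algebra $A$ is computed by a perfect complex of $A$-modules, compatibly with derived base change. The coefficients of its Sen polynomial are analytic functions.

### 2.3. The patched module

We may shrink $U^p$ at one split place outside $S$ so that the level is neat. Indeed, an automorphic representation giving rise to $\rho$ is unramified at that place by local–global compatibility [Car], so it already occurs at the original level.

Patching ([CEG+], and [BHS1, §3.2] for all places above $p$ at once) provides a local homomorphism
$$S_\infty=\mathcal O_E[[s_1,\dots,s_d]]\longrightarrow R_\infty=R^p_\infty\widehat\otimes\widehat{\bigotimes}_{v\mid p}R_{\bar\rho_v},$$
where $R_{\bar\rho_v}$ is the framed deformation ring. It also provides a compact $R_\infty[G_p]$-module $M_\infty$. Put $K_p=\prod\mathrm{GL}_n(\mathcal O_{F_v})$, $\mathfrak a=(s_1,\dots,s_d)$ and $\Pi_\infty=\mathrm{Hom}^{\rm cont}(M_\infty,E)$. The following hold.

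**(P1)** $M_\infty$ is finite projective over $S_\infty[[K_p]]$, and $\Pi_\infty[\mathfrak a]=\widehat S(U^p,E)_{\bar\rho}$. The representation $\rho$ gives a point $y$ of $R_\infty[1/p]$ with $\mathfrak a\subset\mathfrak m_y$ and $\Pi_\infty[\mathfrak m_y]=\Pi_\rho$.

**(P2)** $d=\dim R_\infty^p[1/p]+\sum_{v\mid p}d_v$, where $d_v=n^2+[F_v:\mathbb Q_p]\,n(n-1)/2$.

**(P3)** Let $z$ be a closed point of $R_\infty[1/p]$. If $i(\pi)$ is irreducible and $i(\pi)\otimes V(\mu)$ embeds in $\Pi_\infty[\mathfrak m_z]$, then $\rho_{z,v}$ is potentially crystalline. Its weights are given by $\mathbf h(\mu)$, and its Weil–Deligne representation is $\bigoplus_i\mathrm r_{v,i}(\pi)$. This is classical local–global compatibility after patching [CEG+, Thms. 3.7 and 4.1, Lemma 4.17].

### 2.4. A supercuspidal eigenvector

**Lemma 2.4.1.** *After shrinking $P$, there are $w\in W^P$, a supercuspidal representation $\pi$ of $L$, and an embedding $\pi\otimes V_L(w\cdot\lambda)\hookrightarrow J_P(\Pi_\rho^{\rm an})$.*

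*Proof.* First, $\Pi_\rho^{\rm an}$ has the infinitesimal character of $V(\lambda)$. Indeed, $M_\infty/\mathfrak a$ is projective over $\mathcal O_E[[K_p]]$. On classical forms the Hecke action is semisimple, and the Sen weights give the infinitesimal character. By [DPS, Thm. 1.1], these conditions imply that the Sen weights give the infinitesimal character of every eigenspace.

Take $P$ minimal subject to assumption (2), and put $X=J_P(\Pi_\rho^{\rm an})$. For some irreducible algebraic $V$ and some compact open $L'\subset L^{\rm der}$, the space $\mathrm{Hom}_{L'}(V,X)$ is non-zero. It is essentially admissible for the centre of $L$ [HL, §3], so it contains an eigenvector.

Hence some central eigenspace $X'\subset X$ contains a finite-dimensional simple $\mathrm{Lie}(\mathbf L)$-module. The space $X'$ is admissible [Em2, Cor. 6.4.14] and embeds in the $(N\cap K_p)$-invariants of $\Pi_\rho^{\rm an}$ [Em1, Prop. 3.2.12]. A highest weight vector of the simple module is therefore a highest weight vector for $\mathfrak g$. Its weight must be $w\cdot\lambda$ with $w\in W^P$.

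Choose an irreducible $\pi$ in the admissible smooth representation $\mathrm{Hom}_{\mathrm{Lie}(\mathbf L)}(V_L(w\cdot\lambda),X')$. Suppose that $\pi$ is not supercuspidal. Then $J_{Q\cap L}(\pi\otimes V_L(w\cdot\lambda))$ is non-zero and locally algebraic for some standard $Q\subsetneq P$ [Em1, Prop. 4.3.6]. It embeds in $J_{Q\cap L}(X)=J_Q(\Pi_\rho^{\rm an})$ [HL, §5], which contradicts minimality. ∎

We fix this $P$ and this $\pi$.

## 3. Finite slope forms

### 3.1. Construction

By [BK], $\pi$ is compactly induced from a finite-dimensional representation $\vartheta$ of an open subgroup $\tilde J\subset L$ that contains the centre and is compact modulo it. Let $L^1\subset L$ consist of the elements whose blocks have unit determinant, and put $J=\tilde J\cap L^1$. After conjugation, $J\subset K_p$. The group $\tilde J/J$ has finite index in the lattice $L/L^1$.

Put $N_0=N\cap K_p$, and let $\bar N_c$ be the level $p^c$ subgroup of the opposite unipotent radical. For large $c$, the set $H=\bar N_cJN_0$ is a group, and $\vartheta|_J$ extends to $H$ trivially on $\bar N_c$ and $N_0$. Write elements of $\bar N_c$ as $\bar n(X)=1+p^cX$, and choose $\mathbb Z_p$-coordinates for $X$. Let
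$$\tilde J^+=\{a\in\tilde J:\ aN_0a^{-1}\subset N_0,\ a^{-1}\bar N_ca\subset\bar N_c\}.$$

Our coefficient ring $\mathcal A$ is one of the following: the algebra
$$\mathcal A_m=E\langle s_1/p^m,\dots,s_d/p^m,T/p^m\rangle\qquad(m\geq1),$$
its quotient $\mathcal A_m/T$, or a finite extension of one of its residue fields. Put $\kappa=\exp(T\log\xi):L\to\mathcal A^\times$, with $\log p=0$.

Let $V$ be an algebraic representation of $\mathbf P$. Let $\mathcal I(V)$ be the module of functions
$$\phi:\bar N_c\tilde JN\to(\vartheta\otimes V\otimes\kappa)^\vee,\qquad\phi(gq)=q^{-1}\phi(g)\quad(q\in\tilde JN),$$
such that $\phi(\bar n(X))$ is a power series converging on the closed unit polydisc. We give it the Gauss norm, using a $J$-stable lattice in $\vartheta$ and a $\mathbf P_{\mathcal O_E}$-stable lattice in $V$.

For $h\in H$ we have $h\bar n(X)=\bar n(X')q$, where $X'$ and $q$ are integral convergent power series in $X$ and $q\equiv h\bmod p^c$. Thus $H$ acts isometrically on $\mathcal I(V)$ by left translation, and an open subgroup acts trivially on the unit ball modulo $p$.

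The monoid $\tilde J^+$ also acts, by $(a\phi)(\bar n)=a\cdot\phi(a^{-1}\bar na)$. The operator $a_0$ is compact, because it multiplies each coordinate by a positive power of $p$. Define
$$\mathcal S(V)=\mathrm{Hom}_{S_\infty[[H]]}(M_\infty,\mathcal I(V)),\qquad U_a\Phi=\delta_P(a)\sum_{u\in N_0/aN_0a^{-1}}ua\circ\Phi\circ(ua)^{-1}.$$
Since $HaH=\coprod uaH$, each $U_a$ with $a\in\tilde J^+$ preserves $\mathcal S(V)$. It depends only on $aJ$, it commutes with $R_\infty$, and $U_aU_b=U_{ab}$. We abbreviate $\mathcal S(V_L(\mu))$ to $\mathcal S(\mu)$.

**Lemma 3.1.1.**

1. *$\mathcal S(V)$ is a direct summand of an orthonormalizable Banach $\mathcal A$-module, and $U_{a_0}$ is compact. The construction is exact in $V$ and commutes with change of $\mathcal A$.*
2. *On $\mathcal S(\mu)$, the norm of $U_{a_0}$ is at most $|\delta_P(a_0)\vartheta(a_0)^{-1}\mu(a_0)^{-1}|$.*
3. *A power of the maximal ideal of $R_\infty$ acts with norm at most $|p|$.*

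*Proof.* By (P1), $\mathcal S(V)$ is functorially a direct summand of a finite power of $\mathcal I(V)$. This and the formula for the action of $a_0$ give (1) and (2).

For (3) we argue as in [Pan]. Modulo $p$, all $\Phi$ of norm at most $1$ factor through the coinvariants of $M_\infty/(p,\mathfrak a)$ under a fixed open subgroup. These coinvariants form an $R_\infty$-module of finite cardinality. ∎

By Riesz theory ([Buz, §3], [Urb, §2.3]), $\mathcal S(V)$ has a slope $\le0$ decomposition for $U_{a_0}$ if $\mathcal A$ is a field or $m$ is large. We take $m$ large enough for the finitely many modules used below over $\mathcal A_m$ and $\mathcal A_m/T$.

Write $\mathcal N(V)$ and $\mathcal N(\mu)$ for the parts of slope $\le0$. They are finite projective over $\mathcal A$, and their formation is exact and compatible with base change. All the $U_a$ are invertible on them, since each $a\in\tilde J^+$ divides a power of $a_0$.

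**Lemma 3.1.2.** *If $c$ is large, then for some $w\in W^P$ the fibre of $\mathcal N(w\cdot\lambda)$ at $(\mathfrak a,T)$ contains a non-zero vector killed by $\mathfrak m_y$.*

*Proof.* Lemma 2.4.1 gives a non-zero map $f:\vartheta\otimes V_L(w\cdot\lambda)\to(\Pi_\rho^{\rm an})^{N_0}$, equivariant for Emerton's Hecke action of $\tilde J^+$. For large $c$, the map $X\mapsto\bar n(X)f$ is a convergent power series. The formula
$$\Phi(x)(h)(v)=f(v)(h^{-1}x)\qquad(x\in M_\infty,\ h\in H)$$
then defines a non-zero element of $\mathcal S(w\cdot\lambda)$ over $E$. It is killed by $\mathfrak m_y$. Evaluating at $h=1$ shows that $U_a\Phi=\Phi$. ∎

We fix such a $c$.

### 3.2. The Euler characteristic

Suppose that $T=0$ in $\mathcal A$, and let $\mu$ be dominant. The space of classical forms of weight $\mu$ is
$$\mathcal S^{\rm cl}(\mu)=\mathrm{Hom}_H\big(\vartheta\otimes V(\mu),\ \mathrm{Hom}^{\rm cont}_{S_\infty}(M_\infty,\mathcal A)\big).$$
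It is a finite projective submodule of $\mathcal S(V(\mu))$, stable under the $U_a$. Let $\mathcal N^{\rm cl}(\mu)$ be its part of slope $\le0$.

**Proposition 3.2.1.** *In the Grothendieck group of finite projective $\mathcal A$-modules with an action of $R_\infty$ and the $U_a$, we have*
$$[\mathcal N^{\rm cl}(\mu)]=\sum_{w\in W^P}(-1)^{\ell(w)}[\mathcal N(w\cdot\mu)].$$

*Proof.* The coordinates $X$ define a closed polydisc $\mathbb D\subset\mathbf G/\mathbf P$. Equivariantly for $H$ and $\tilde J^+$,
$$\mathcal I\big(V(\mu)\otimes\wedge^i(\mathfrak g/\mathfrak p)\big)=(\vartheta\otimes V(\mu))^\vee\otimes\Omega^i(\mathbb D)\widehat\otimes\mathcal A.$$
Consider this de Rham complex, augmented by the constants.

A closed form that is homogeneous of degree $j>0$ in the $X$ and $dX$ has a primitive, namely $1/j$ times its contraction with the Euler vector field. Pull-back by $a_0^{-1}$ multiplies the norm of such a form by at most $|p|^j$. Since $p^j/j\to0$, the operator $a_0$ sends cocycles to coboundaries.

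Apply the exact functor $\mathrm{Hom}_{S_\infty[[H]]}(M_\infty,-)$. The operator $U_{a_0}$ kills the cohomology of the resulting complex, so its part of slope $\le0$ is exact. Finally, Weyl's character formula gives
$$\sum_i(-1)^i[V(\mu)\otimes\wedge^i(\mathfrak g/\mathfrak p)]=\sum_{w\in W^P}(-1)^{\ell(w)}[V_L(w\cdot\mu)]$$
for representations of $\mathbf P$. We conclude by the exactness of $\mathcal N(-)$. ∎

### 3.3. Galois representations

Take $\mathcal A=\mathcal A_m$ and $w\in W^P$. Let $\mathbb T_w\subset\mathrm{End}(\mathcal N(w\cdot\lambda))$ be the $\mathcal A_m$-algebra generated by $R_\infty$ and the $U_a$. It is finite and torsion-free over $\mathcal A_m$.

For each minimal prime $\mathfrak q$ of $\mathbb T_w$, choose a domain $A\supset\mathbb T_w/\mathfrak q$, finite over it, such that $a\mapsto U_a$ extends to a character $\psi:L/L^1\to A^\times$. This only requires adjoining roots of units. The ring $A$ is a finite extension of $\mathcal A_m$. By Lemma 3.1.1(3), it carries continuous representations $\rho_{A,v}$. Put
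$$D_{v,i}=\Delta(\mathrm r_{v,i}(\pi))\otimes\mathcal R_A((\psi\kappa)_{v,i}).$$
All Sen weights of $D_{v,i}$ equal $-iT$.

**Proposition 3.3.1.**

1. *The Sen weights of the $\rho_{A,v}$ are $w(\mathbf h)+T\xi$.*
2. *Let $x\in\mathrm{Sp}\,A$ lie above $y$, with $T(x)=0$. Over the Artinian quotients $B$ of the local ring at $x$, the modules $D_{\rm rig}(\rho_{B,v})[1/t]$ have compatible increasing filtrations with graded pieces $(D_{v,i})_B[1/t]$.*

*Proof.* Let $Z\subset\mathrm{Sp}\,A$ be the set of points $z$ at which $k=T(z)$ is a sufficiently large positive multiple of $(p-1)p^m$. This set is Zariski-dense, since every non-zero element of $A$ divides a non-zero element of $\mathcal A_m$. Below, $O(1)$ denotes a quantity bounded independently of $z$. For example, the valuation at $z$ of a fixed unit of $A$ is $O(1)$.

*Step 1: the points of $Z$ are classical.* At $z$ we have $\kappa=(\xi|\xi|)^k$. The fibre of $\mathcal S(w\cdot\lambda)$ is therefore the space $\mathcal S(\mu)$ formed with $T=0$ and with $\vartheta|\xi|^k$ in place of $\vartheta$. Here $\mu=w\cdot\lambda+k\xi$ is dominant.

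For $1\ne u\in W^P$, Lemma 3.1.1(2) bounds the slopes on the corresponding $\mathcal S(u\cdot\mu)$ from below by
$$k\langle\xi-u\xi,\xi\rangle+O(1)>0.$$
So only one term survives on the right in Proposition 3.2.1, and the eigensystem $z$ occurs in $\mathcal N^{\rm cl}(\mu)$.

An eigenvector is an $H$-map from $\vartheta|\xi|^k$ to the admissible smooth representation $\sigma=\mathrm{Hom}_{\mathfrak g}(V(\mu),\Pi_\infty[\mathfrak m_z]^{\rm an})$. Having finite slope, it has non-zero image in the Jacquet module $\sigma_N$. Frobenius reciprocity gives an embedding of $\pi_z=\pi|\xi|^k\psi_z$ in $\sigma_N$. Admissible representations decompose according to cuspidal support, so $\sigma$ contains a constituent of $i(\pi_z)$.

Let $n_{v,i}$ be the size of the $(v,i)$-block. The valuation of $\det\mathrm r_{v,i}(\pi_z)(p)$ is $ik\,n_{v,i}[F_v:\mathbb Q_p]+O(1)$. Hence, for $i\ne j$, the representation $\mathrm r_{v,i}(\pi_z)$ differs from $\mathrm r_{v,j}(\pi_z)$ and from $\mathrm r_{v,j}(\pi_z)(1)$. Thus $i(\pi_z)$ is irreducible and (P3) applies. Part (1) follows by density.

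*Step 2: the points of $Z$ are non-critical.* Fix $v$ and drop it from the notation. By (P3) and (H1), $D_z=D_{\rm rig}(\rho_z)$ satisfies
$$D_z[1/t]=\bigoplus_iD_{i,z}[1/t],\qquad D_{i,z}=t^{-ik}\Delta(\mathrm r_i(\pi_z)).$$
Let $\mathrm{Fil}_i$ be the intersection of $D_z$ with the first $i$ summands. Let $b_\tau$ be the sum of the $\tau$-weights of $\mathrm{Fil}_i$ minus that of $\bigoplus_{j\le i}D_{j,z}$. If $\det\mathrm{Fil}_i=\mathcal R(\delta)$, then (H1) gives
$$0\le\mathrm{val}\,\delta(p)=\sum_\tau b_\tau+O(1).$$

The $\tau$-weights of $D_z$ form clusters, the $j$-th consisting of $n_j$ weights $-jk+O(1)$. So $b_\tau\le O(1)$ in all cases. Moreover $b_\tau\le-k+O(1)$ unless the weights of $\mathrm{Fil}_i$ are exactly the first $i$ clusters. For large $k$ the displayed inequality excludes this drop, so the weights of $\mathrm{gr}_i$ are $-ik+O(1)$. By (H1),
$$t^bD_{i,z}\subset\mathrm{gr}_i\subset t^{-b}D_{i,z}$$
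with $b$ independent of $z$.

At $x$, the module $D_{\rm rig}(\rho_v)[1/t]$ is multiplicity-free by genericity. Part (2) now follows from Proposition A.1. ∎

Put $\widehat S_\infty=E[[s_1,\dots,s_d]]$. A *branch of type $w$* is the quotient, by a minimal prime, of the completion of one of the rings $A$ at a point $x$ as in (2). Since $A$ embeds in a finite free $\mathcal A_m$-module, a branch is a finite extension of $\widehat S_\infty[[T]]$. In particular, it is a domain of dimension $d+1$ in which $T\ne0$.

## 4. The de Rham locus

### 4.1. Cones over Schubert varieties

Let $\mathrm{Fl}=\mathbf G/\mathbf P\times\mathbf G/\mathbf B^-$ be the variety of pairs of flags $(\mathcal F,\mathcal H)$. For $w\in W^P$, the $\mathbf G$-orbit $\mathrm{Fl}_w$ of $(1,w)$ has codimension $\ell(w)$. Its closure is normal, because Schubert varieties are normal [BrK, Ch. 3].

Consider the triples $(\mathcal F,\mathcal H,\nu)\in\mathrm{Fl}_w\times\mathfrak g$ such that $\nu$ preserves both flags and acts on $\mathrm{gr}\,\mathcal F$ by a multiple of $\xi$. They form a homogeneous vector bundle over $\mathrm{Fl}_w$. Its fibre $(E\xi+\mathfrak n)\cap\mathrm{Ad}(w)\mathfrak b^-$ has dimension $1+\ell(w)$. Let $Y_w$ be its reduced closure in $\mathrm{Fl}\times\mathfrak g$. Then
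$$\dim Y_w=\dim\mathrm{Fl}+1,\qquad Y_w\cap\{\nu=0\}=\overline{\mathrm{Fl}_w}.$$

**Lemma 4.1.1.** *The completed local ring of $Y_w$ at a point $(\beta,0)$ is a domain.*

*Proof.* Let $C_0$ be the local ring of $\overline{\mathrm{Fl}_w}$ at $\beta$. Its completion $\widehat C_0$ is a domain, by normality. Over $C_0$, the cone $Y_w$ is the spectrum of a graded domain $C=\bigoplus C_i$ generated in degree one, and $C\otimes\mathrm{Frac}\,C_0$ is a polynomial ring.

The completed local ring is $\prod_i(C_i\otimes_{C_0}\widehat C_0)$. Each $C_i$ is torsion-free and $\widehat C_0$ is flat over $C_0$. So this product embeds in a power series ring over $\mathrm{Frac}\,\widehat C_0$. ∎

### 4.2. De Rham deformations

Let $R$ be the completion of $R_\infty[1/p]$ at $y$. It is the completed tensor product of a completion of $R_\infty^p[1/p]$ with the framed deformation rings of the $\rho_v$. Let $\mathfrak d\subset R$ be generated by the entries of the operators $\nu$ at all $v\mid p$. The *de Rham locus* is $\mathrm{Spec}\,R/\mathfrak d$.

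Choose bases of the $D_{\rm dR}(\rho_v)$. For a complete local $R$-algebra $B$, let $B^\square$ classify lifts of these bases to $D_{\rm pdR}$. It is a power series ring over $B$ in $\dim\mathbf G$ variables.

Suppose given an ordering $(\mathrm r_{v,i})_i$ of the constituents of the Weil–Deligne representation of each $\rho_v$, with $\dim\mathrm r_{v,i}=n_{v,i}$. A de Rham deformation of $\rho_v$ over an Artinian ring is potentially semistable. Its monodromy operator vanishes, since no $\mathrm r_{v,i}$ is isomorphic to any $\mathrm r_{v,j}(1)$.

Non-isomorphic irreducible Weil representations have no non-split extensions. So the Weil representation of the deformation is a direct sum of pieces, the $i$-th of which has only the constituent $\mathrm r_{v,i}$. The partial sums define a flag $\mathcal F$ on $D_{\rm dR}$. By (H1), it comes from the *unique* filtration of $D_{\rm rig}[1/t]$ whose $i$-th graded piece has only the constituent $\Delta(\mathrm r_{v,i})[1/t]$.

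**Lemma 4.2.1.** *The fibre of $(\mathcal F,\mathcal H):\mathrm{Spec}(R/\mathfrak d)^\square\to\mathrm{Fl}$ through the closed point has dimension at most*
$$e:=d+\dim\mathbf G-\dim\mathrm{Fl}.$$

*Proof.* First omit the factor $R_\infty^p$. By [Kis, Thm. 3.3.8], the framed potentially crystalline deformations of $\rho_v$ are formally smooth of dimension $d_v$. We claim that the map to $\mathrm{Fl}$ is then formally smooth.

Let $B\to B'$ be a surjection of Artinian rings. Suppose given a deformation with basis over $B'$, and a lift to $B$ of its two flags. Lift the deformation by Kisin's theorem, and lift the basis so that $\mathcal F$ is as prescribed. Then replace the Hodge filtration by the prescribed one. The resulting filtered module is a successive extension of copies of that of $\rho_v$, so it is weakly admissible. By [CF] it comes from a representation, which is the required lift.

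Without the factor $R_\infty^p$, the fibre thus has dimension $\sum d_v+\dim\mathbf G-\dim\mathrm{Fl}$. Now apply (P2). ∎

### 4.3. The dimension formula

**Theorem 4.3.1.** *If $B$ is a branch of type $w$, then $T\in\mathfrak dB$ and $\dim B/\mathfrak dB=d-\ell(w)$.*

*Proof.* We may replace $E$ by the residue field of $B$. Proposition 3.3.1(2) and (H2) give a $\nu$-stable flag $\mathcal F$ on $D_{\rm pdR}$ over $B$, with $\nu=T\xi$ on $\mathrm{gr}\,\mathcal F$. In particular $T\in\mathfrak dB$, so $B/\mathfrak dB$ is finite over $R/\mathfrak d$. By the uniqueness noted in §4.2, $\mathcal F$ reduces modulo $\mathfrak d$ to the flag defined there, for the ordering $(\mathrm r_{v,i}(\pi\psi_x))_i$.

We claim that $(\mathcal F,\mathcal H,\nu)$ maps $\mathrm{Spec}\,B^\square$ into $Y_w$. It suffices to check this over the fraction field, where $T\neq0$. Fix $\tau$. The operator $\nu$ is diagonalizable, and $\mathcal F_i$ is the sum of its eigenspaces for $-T,\dots,-iT$.

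Choose eigenvectors $f_j$ such that the steps of $\mathcal H$ are the spans $\langle f_j,\dots,f_n\rangle$. Comparing (H2) with Proposition 3.3.1(1), and using that the $h_{\tau,j}$ are distinct, we find that $f_j$ has eigenvalue $T\xi_{w(j)}$. Take the basis whose $w(j)$-th vector is $f_j$. In it, the pair of flags is $(1,w)$. This proves the claim.

The closed point maps to some $(\beta,0)\in Y_w$. Let $\mathcal O$ be the completed local ring there. The ring $B^\square/\mathfrak m_{\mathcal O}B^\square$ is finite over the fibre in Lemma 4.2.1, so it has dimension at most $e$. Lifting $e$ elements that generate an ideal of definition, we obtain a finite homomorphism
$$\mathcal O[[x_1,\dots,x_e]]\longrightarrow B^\square.$$

Both rings have dimension $d+1+\dim\mathbf G$, and the source is a domain by Lemma 4.1.1. The homomorphism is therefore injective, hence surjective on spectra. Restricting to $\nu=0$ gives
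$$\dim B^\square/\mathfrak dB^\square=e+\dim\overline{\mathrm{Fl}_w}=d+\dim\mathbf G-\ell(w).$$
Subtracting $\dim\mathbf G$ gives the formula. ∎

## 5. Classicality

Let $\mathcal M_w$ and $\mathcal M^{\rm cl}$ be the $\mathfrak m_y$-adic completions of $\mathcal N(w\cdot\lambda)$ and $\mathcal N^{\rm cl}(\lambda)$, both formed over $\mathcal A_m/T$. They are direct factors of the base changes to $\widehat S_\infty$, so they are $R$-modules that are finite free over $\widehat S_\infty$. Proposition 3.2.1 gives (1.1) in the Grothendieck group of such modules.

*Proof of Theorem 1.3.* The module $\mathcal N(w\cdot\lambda)$ over $\mathcal A_m$ is finite and faithful over $\mathbb T_w$. The spectra of the rings $A$ of §3.3 cover $\mathrm{Spec}\,\mathbb T_w$. Base change to $\widehat S_\infty[[T]]$, set $T=0$, and keep the factors above $y$. We find that the support of $\mathcal M_w$ is the union of the images of the finite maps $\mathrm{Spec}\,B/T\to\mathrm{Spec}\,R$, where $B$ runs over the finitely many branches of type $w$.

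By Theorem 4.3.1, the de Rham locus of this support is the union of the images of the $\mathrm{Spec}\,B/\mathfrak dB$. Each of these has dimension $d-\ell(w)$. ∎

*Proof of Theorem 1.2.* By Lemma 3.1.2, some $\mathcal M_w$ is non-zero. Choose one with $\ell(w)$ minimal. Theorem 1.3 gives a prime $\mathfrak P\supset\mathfrak d$ in its support with $\dim R/\mathfrak P=d-\ell(w)$. Let $\mathfrak P_0$ be its preimage in $\widehat S_\infty$.

For an $R$-module $\mathcal M$ that is finite free over $\widehat S_\infty$, put
$$\mathrm{mult}(\mathcal M)=\mathrm{length}_{R_{\mathfrak P}}(\mathcal M/\mathfrak P_0\mathcal M)_{\mathfrak P}.$$
This number is finite and additive in exact sequences of such modules. It is positive exactly when $\mathfrak P$ lies in the support of $\mathcal M$.

If $\ell(u)<\ell(w)$, then $\mathcal M_u=0$ by minimality. If $\ell(u)>\ell(w)$, then $\mathrm{mult}(\mathcal M_u)=0$ by Theorem 1.3. Hence (1.1) gives
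$$\mathrm{mult}(\mathcal M^{\rm cl})=(-1)^{\ell(w)}\sum_{\ell(u)=\ell(w)}\mathrm{mult}(\mathcal M_u)\ne0.$$

So $\mathcal M^{\rm cl}/\mathfrak a\mathcal M^{\rm cl}$ is non-zero. It is the generalized $\mathfrak m_y$-eigenspace in the fibre of $\mathcal N^{\rm cl}(\lambda)$ at $\mathfrak a$. By (P1), an eigenvector in it is a non-zero $H$-map $\vartheta\otimes V(\lambda)\to\Pi_\rho$. Its image consists of locally algebraic vectors. ∎

## Appendix A. Filtrations in families

**Proposition A.1.** *Let $A$ be an affinoid domain, $x\in\mathrm{Sp}\,A$ a point, and $Z\subset\mathrm{Sp}\,A$ a Zariski-dense set. Let $D,D_1,\dots,D_r$ be $(\varphi,\Gamma)$-modules over $\mathcal R_A$, and let $b\ge0$. Assume the following.*

1. *The $D_{i,x}[1/t]$ are absolutely irreducible, and $D_x[1/t]$ is multiplicity-free.*
2. *For $z\in Z$, the $D_{i,z}[1/t]$ are absolutely irreducible and pairwise non-isomorphic.*
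3. *For $z\in Z$, the module $D_z$ has an increasing filtration $\mathrm{Fil}_\bullet$ with $t^bD_{i,z}\subset\mathrm{gr}_i\subset t^{-b}D_{i,z}$ for $1\le i\le r$.*

*Then there are $(\varphi,\Gamma)$-submodules $0=D_{\le0}\subset\dots\subset D_{\le r}\subset D$ and integers $e_i\ge0$ such that $D_{\le i}/D_{\le i-1}\cong t^{e_i}D_i$, and such that*
$$(D_{\le r})_B[1/t]\xrightarrow{\ \sim\ }D_B[1/t]$$
*for every Artinian quotient $B$ of the local ring at $x$.*

*Proof.* A morphism of $(\varphi,\Gamma)$-modules that is injective at $x$ is injective at all points of a Zariski neighbourhood of $x$. Indeed, some Laurent coefficient of its top exterior power does not vanish at $x$. Since $A$ is a domain, the morphism itself is then injective.

We construct $D_{\le i}$ by induction, with $(D_{\le i})_x\to D_x$ injective. Suppose that $D'=D_{\le i-1}$ has been constructed, and put $Q=D/D'$. After removing a proper closed subset from $Z$, we may assume that $D'_z\to D_z$ is injective for all $z\in Z$. Let $q$ be a large integer.

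*Step 1: $\mathrm{Hom}(t^qD_{i,z},Q_z)\ne0$ for all $z\in Z$.* A subobject of a multiplicity-free object is determined by its constituents. Hence $(D_{\le j})_z[1/t]=\mathrm{Fil}_j[1/t]$ for $j<i$, and the induced automorphisms of the $D_{j,z}[1/t]$ are scalars. It follows that
$$t^{b'}\mathrm{Fil}_{i-1}\subset D'_z\subset\mathrm{Fil}_{i-1},\qquad b'=\sum_{j<i}(e_j+b).$$
The map $t^{b'}\mathrm{Fil}_i\to Q_z$ therefore induces an injection $t^{b'}\mathrm{gr}_i\hookrightarrow Q_z$. Any $q\ge b+b'$ works.

*Step 2: $\mathrm{Hom}(t^qD_{i,x},Q_x)$ has dimension at most one, and its non-zero elements are injective.* Let $\nabla$ be the generator of $\mathrm{Lie}\,\Gamma$ with $\nabla t=t$. For a $(\varphi,\Gamma)$-module $M$ with field coefficients, $\nabla$ satisfies a non-zero polynomial on $M/t^jM$, namely a product of translates of Sen polynomials. So it also satisfies one on $D_{i,x}^\vee\otimes(Q_x)_{\rm tors}$.

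A morphism $t^qD_{i,x}\to(Q_x)_{\rm tors}$ gives an element of this module on which $\nabla=q$. It therefore vanishes for large $q$. Our Hom space then embeds in $\mathrm{Hom}(D_{i,x}[1/t],Q_x[1/t])$, and assumption (1) gives both assertions.

*Step 3: lifting from $x$.* Let $C$ be the cone of the map from the cohomology complex of $(t^qD_i)^\vee\otimes D'$ to that of $(t^qD_i)^\vee\otimes D$. By (H3), $C$ is perfect, and $H^0(C)=\mathrm{Hom}(t^qD_i,Q)$. At each $z\in Z\cup\{x\}$, its derived fibre has no cohomology in negative degrees, and its $H^0$ is $\mathrm{Hom}(t^qD_{i,z},Q_z)$.

On a Zariski neighbourhood of $x$, represent $C$ by a complex of finite free modules that is minimal at $x$. It has the form $C^0\to C^1\to\cdots$, and $C^0$ has rank at most one by Step 2. By Step 1, the rank is one and $C^0\to C^1$ vanishes on a dense set. This differential is therefore zero.

Clearing a denominator, we obtain $f:t^qD_i\to Q$ with $f_x\ne0$. Put $e_i=q$ and $D_{\le i}=D\times_Qt^qD_i$. This is an extension of $t^qD_i$ by $D'$ contained in $D\oplus t^qD_i$, hence a $(\varphi,\Gamma)$-module. Its map to $D$ is injective at $x$ by Step 2, hence injective. This completes the induction.

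Finally, $D_{\le r}$ and $D$ have the same rank, so $(D_{\le r})_x[1/t]=D_x[1/t]$. Nakayama's lemma gives the isomorphism over $B$. ∎
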